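# A short proof of well-posedness for general mean reflected BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Moreau and Wang proved existence and uniqueness for mean reflected backward SDEs whose driver depends on the law of the solution. They treat three settings, the hardest being a convex or concave quadratic driver with an unbounded terminal value. We prove all three theorems with one contraction on the whole time interval. We freeze only the law and the reflection term, both of which are deterministic. Two frozen drivers then differ by at most a deterministic function, and so do the corresponding solutions, even when these solutions are unbounded.

## 1. The theorem

Let $B$ be a $d$-dimensional Brownian motion on $[0,T]$ with augmented filtration $(\mathcal F_t)$. Write $\mathbf E_t=\mathbf E[\,\cdot\mid\mathcal F_t]$, and $\mathbf P_X$ for the law of $X$. The space $\mathcal P_1(\mathbb R)$ carries the Wasserstein distance $W_1$, which satisfies $W_1(\mathbf P_X,\mathbf P_{X'})\le \mathbf E|X-X'|$. Let $\mathcal A$ be the set of deterministic, continuous, nondecreasing functions $K$ on $[0,T]$ with $K_0=0$.

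We seek $(Y,Z,K)$, with $K\in\mathcal A$, such that

$$
Y_t=\xi+\int_t^T f(s,Y_s,\mathbf P_{Y_s},Z_s)\,ds-\int_t^T Z_s\,dB_s+K_T-K_t,\qquad 0\le t\le T, \tag{1}
$$

$$
\mathbf E[\ell(t,Y_t)]\ge0\ \text{ for all }t,\qquad \int_0^T\mathbf E[\ell(t,Y_t)]\,dK_t=0. \tag{2}
$$

The data are real-valued and may be random. The terminal value $\xi$ is $\mathcal F_T$-measurable. The maps $f$ and $\ell$ are jointly measurable, with $f$ progressive in $(\omega,t)$ and $\ell$ being $\mathcal F_T$-measurable in $\omega$.

For a continuous adapted process $Y$, we write $Y\in\mathcal S^p$ if $\sup_t|Y_t|\in L^p$, and $Y\in\mathbb S$ if $\sup_t|Y_t|$ has exponential moments of all orders. For a progressive $\mathbb R^d$-valued process $Z$, we write $Z\in\mathcal H^p$ if $(\int_0^T|Z_s|^2ds)^{1/2}\in L^p$, and $Z\in\mathrm{BMO}$ if $\mathbf E_\tau\int_\tau^T|Z_s|^2ds$ is bounded uniformly over stopping times $\tau$.

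We always make the following two assumptions. Conditions on $f$ and $\ell$ hold almost surely, for all values of the arguments.

**(A1)** The function $\ell$ is continuous in $(t,y)$, with $\mathbf E\sup_t|\ell(t,0)|<\infty$ and $\mathbf E[\ell(T,\xi)]\ge0$. There are constants $c>0$ and $\kappa\ge1$ such that
$$c(y-y')\le \ell(t,y)-\ell(t,y')\le\kappa c(y-y')\qquad\text{for } y\ge y'.$$

**(A2)** There is a constant $\beta>0$ such that
$$|f(t,y,\nu,z)-f(t,y',\nu',z)|\le\beta\big(|y-y'|+W_1(\nu,\nu')\big).$$

We also assume one of three cases, each with a constant $\gamma>0$ and a solution class $\mathcal C$.

**(Lip)** The driver $f$ is $\gamma$-Lipschitz in $z$, and $|\xi|+\int_0^T|f(t,0,\delta_0,0)|\,dt\in L^p$ for some $p\in(1,\infty)$. Here $\mathcal C=\mathcal S^p\times\mathcal H^p$.

**(Bdd)** Both $\xi$ and $f(\cdot,0,\delta_0,0)$ are bounded, and
$$|f(t,y,\nu,z)-f(t,y,\nu,z')|\le\gamma(1+|z|+|z'|)|z-z'|.$$
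Here $\mathcal C=\mathcal S^\infty\times\mathrm{BMO}$.

**(Unb)** The driver $f$ is convex in $z$, or it is concave in $z$. Moreover
$$|f(t,0,\delta_0,z)|\le\alpha_t+\tfrac\gamma2|z|^2,$$
where $\alpha\ge0$ is progressive and $|\xi|+\int_0^T\alpha_t\,dt$ has exponential moments of all orders. Here $\mathcal C=\mathbb S\times\bigcap_{1\le p<\infty}\mathcal H^p$.

> **Theorem** (Hu, Moreau and Wang [7]). Assume (A1), (A2) and one of (Lip), (Bdd), (Unb). Then (1)–(2) has exactly one solution with $(Y,Z)\in\mathcal C$ and $K\in\mathcal A$.

The hypotheses of Theorems 2.3, 3.1 and 4.1 of [7] imply (A1) and (A2), together with (Lip), (Bdd) and (Unb) respectively. So the statement contains all three theorems, with no restriction on the size of $T$, $\beta$ or $\kappa$. A misprint in the definition of $\mathbb S$ in [7] is discussed in Section 6.

## 2. Previous work and what is new

### Previous results

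Briand, Elie and Hu [3] introduced mean reflection and solved the Lipschitz, square-integrable case without law dependence in the driver. Hibon, Hu, Lin, Luo and Wang [6] treated quadratic drivers with bounded terminal value, assuming for their global result that $f(t,y,0)$ is bounded. The theorem above is due to [7].

In cases (Lip) and (Bdd), the proof in [7] uses a contraction on short intervals and pastes the local solutions together. The authors point out that their fixed-point argument fails for unbounded terminal values. For (Unb) they instead use the $\theta$-method, following [4, 5]. Their proof has four parts:

1. a separate uniqueness argument on short intervals;
2. exponential moment bounds that are uniform along a Picard sequence;
3. exponential moment bounds for the $\theta$-differences of two iterates, propagated from interval to interval;
4. passage to the limit in $Y$, $Z$, $K$, the driver and condition (2).

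I know of no simpler proof in the literature. Li and Shi [11] treat two mean reflections, again by Picard iteration and the $\theta$-method, and again note that their fixed-point argument fails in the unbounded case. For a related conditionally reflected equation with unbounded data, Li [10] proves uniqueness by the $\theta$-method.

### What is new

We show that a contraction does work in case (Unb), provided that less is frozen. The iteration in [7] substitutes a given *random* process for the variable $y$ in $f$. Two such drivers differ by a random, unbounded amount, and controlling that amount is the purpose of the exponential estimates.

We keep $y$ as an unknown and freeze only $K_T-K_t$ and $\mathbf P_{Y_t}$. The resulting map is a $\frac12$-contraction for a weighted norm on $C([0,T];L^1)$, with a weight depending only on $\beta$ and $\kappa$. One application of Banach's theorem replaces parts 1–4 and covers the other two cases as well. The time interval is never subdivided. We also obtain a factorial rate of convergence in $L^\infty$ (Section 6).

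The tools are classical. Freezing the law is standard for McKean–Vlasov equations [12], and [10] similarly freezes only a conditional expectation in a Lipschitz driver. The weighted norm is Bielecki's [1]. Lemma 1 is a quantitative comparison theorem, whose proof in case (Unb) adapts the convexity argument of Briand and Hu [4]. Lemma 2 is Skorokhod's reflection formula, used for mean reflection in [3, 7]. Both lemmas are proved in full below.

### What is quoted

Fix one of the three cases. An *ordinary driver* is a driver $g(t,y,z)$ with no measure argument that is $\beta$-Lipschitz in $y$ and satisfies the conditions of that case. In case (Unb) it may have its own process $\alpha$, and it satisfies the same alternative, convex or concave, as $f$.

> **Classical existence.** For every ordinary driver $g$, the equation
> $$y_t=\xi+\int_t^Tg(s,y_s,z_s)\,ds-\int_t^Tz_s\,dB_s \tag{3}$$
> has a solution $(y,z)\in\mathcal C$.

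For (Lip) this is [2, Theorem 4.2]. For (Bdd) it is due to Kobylanski [9]; see [13, Theorems 7.2.1 and 7.3.3]. For (Unb) it is [4, Corollary 4], which is the existence half of [4, Corollary 6].

These results involve neither laws nor reflection. The proof in [7] relies on the same results, applied to drivers independent of $y$. Beyond them we use only standard stochastic calculus, including the fact that the stochastic exponential of a BMO martingale is a martingale [8, Theorem 2.3].

## 3. Deterministic perturbations of an ordinary BSDE

**Lemma 1.** *Let $g,g'$ be ordinary drivers with $|g-g'|(t,y,z)\le\rho(t)$, where $\rho$ is deterministic and continuous. Let $(y,z),(y',z')\in\mathcal C$ be corresponding solutions of (3). Then almost surely, for all $t$,*
$$
|y_t-y'_t|\le R_t:=\int_t^Te^{\beta(s-t)}\rho(s)\,ds .
$$
*In particular, the solution of (3) in $\mathcal C$ is unique.*

**Proof.** In case (Unb) we may assume that the drivers are convex. Otherwise, change the signs of $\xi$ and of both solutions, and replace $g(t,y,z)$ by $-g(t,-y,-z)$, and likewise $g'$.

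By symmetry and path continuity, it suffices to prove $y_t-y'_t\le R_t$ for a fixed $t$. Using a difference quotient, write
$$g(s,y_s,z_s)-g(s,y'_s,z_s)=b_s(y_s-y'_s),\qquad |b_s|\le\beta.$$
Put $\Gamma_s=\exp\int_t^sb_u\,du$ for $s\in[t,T]$. Then
$$e^{-\beta T}\le\Gamma_s\le e^{\beta T},\qquad \int_t^T\Gamma_s\rho(s)\,ds\le R_t.$$

*Case (Unb).* For $\varepsilon\in(0,1)$, define $D$ and $V$ by
$$y=(1-\varepsilon)y'+\varepsilon D,\qquad z=(1-\varepsilon)z'+\varepsilon V .$$
Then $D_T=\xi$ and $dD=-G\,ds+V\,dB$, where, omitting the time variable,
$$\varepsilon G=g(y,z)-(1-\varepsilon)g'(y',z').$$
Since $y-y'=\varepsilon(D-y')$, convexity in $z$ gives
$$g(y,z)\le\varepsilon b(D-y')+(1-\varepsilon)g(y',z')+\varepsilon g(y',V).$$
Together with $g(y',V)\le\alpha+\beta|y'|+\frac\gamma2|V|^2$, this yields
$$G\le bD+A+\rho/\varepsilon+\tfrac\gamma2|V|^2,\qquad A:=\alpha+2\beta|y'| .$$
Hence the process
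$$X_s=\Gamma_sD_s+\int_t^s\Gamma_u\big(A_u+\rho(u)/\varepsilon\big)\,du,\qquad s\in[t,T],$$
has diffusion coefficient $\Gamma V$ and drift at least $-\frac\gamma2\Gamma|V|^2$.

Let $\lambda=\gamma e^{\beta T}$. By Itô's formula, the drift of $e^{\lambda X}$ is at least
$$\tfrac\lambda2\, e^{\lambda X}\,\Gamma(\lambda\Gamma-\gamma)|V|^2\ge0.$$
The variable $\sup_s|X_s|$ has all exponential moments, because $\sup|y|$, $\sup|y'|$ and $\int_0^T\alpha_s\,ds$ do. So $e^{\lambda X}$ is a true submartingale.

Now $X_t=D_t$ and $X_T\le\zeta+R_t/\varepsilon$, where $\zeta=e^{\beta T}\big(|\xi|+\int_0^TA_s\,ds\big)$ has all exponential moments and does not depend on $\varepsilon$. As $R_t$ is deterministic, we get $e^{\lambda D_t}\le e^{\lambda R_t/\varepsilon}\,\mathbf E_t[e^{\lambda\zeta}]$. Equivalently,
$$y_t-(1-\varepsilon)y'_t\le R_t+\frac\varepsilon\lambda\log\mathbf E_t[e^{\lambda\zeta}].$$
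Letting $\varepsilon\to0$ along a sequence gives the claim.

*Cases (Lip) and (Bdd).* Write $g(s,y'_s,z_s)-g(s,y'_s,z'_s)=q_s\cdot(z_s-z'_s)$. In case (Lip) we can take $|q|\le\gamma$. In case (Bdd) we can take $|q|\le\gamma(1+|z|+|z'|)$, so that $q\in\mathrm{BMO}$. In both cases the stochastic exponential of $\int q\,dB$ defines a probability $\mathbf Q\sim\mathbf P$. By Girsanov's theorem,
$$M_s=\Gamma_s(y_s-y'_s)+\int_t^s\Gamma_u\,(g-g')(u,y'_u,z'_u)\,du$$
is a local $\mathbf Q$-martingale on $[t,T]$.

In case (Bdd), $M$ is bounded. In case (Lip), $\sup|M|\in L^p(\mathbf P)$ and $d\mathbf Q/d\mathbf P$ has all moments, so $\sup|M|\in L^1(\mathbf Q)$. Thus $M$ is a $\mathbf Q$-martingale, and $y_t-y'_t=\mathbf E^{\mathbf Q}_t[M_T]\le R_t$.

Finally, if $g=g'$, taking $\rho=0$ gives $y=y'$. The quadratic variation of $y-y'$ then vanishes, so $z=z'$. ∎

## 4. The reflection term

Let
$$\mathcal X=\{U\in C([0,T];L^1(\mathcal F_T)) : U_T=\xi\}.$$
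This is a nonempty closed subset of a Banach space. By dominated convergence, it contains $y$ whenever $(y,z)\in\mathcal C$ and $y_T=\xi$.

For $U\in\mathcal X$, put $h^U(t,x)=\mathbf E[\ell(t,U_t+x)]$. By (A1), the difference quotients of $h^U(t,\cdot)$ lie in $[c,\kappa c]$, so this function has a unique zero $r^U_t$. Define the deterministic function
$$k^U_t=\sup_{t\le s\le T}\,(r^U_s)^+ .$$

**Lemma 2.** *Let $U,U'\in\mathcal X$.*

*(a) The function $k^U$ is continuous and nonincreasing, $k^U_T=0$, and*
$$|k^U_t-k^{U'}_t|\le\kappa\sup_{t\le s\le T}\mathbf E|U_s-U'_s|.$$

*(b) Let $K\in\mathcal A$, $k=K_T-K$ and $Y=U+k$. Then (2) holds if and only if $k=k^U$.*

**Proof.** (a) By (A1) and dominated convergence, $h^U$ is continuous. Also
$$c\,|x-r^U_t|\le|h^U(t,x)|\qquad\text{for all }x\in\mathbb R.$$
Taking $x=r^U_s$ and letting $t\to s$ shows that $r^U$ is continuous. Taking $x=r^{U'}_t$ gives
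$$c\,|r^{U'}_t-r^U_t|\le\big|h^U(t,r^{U'}_t)-h^{U'}(t,r^{U'}_t)\big|\le\kappa c\,\mathbf E|U_t-U'_t| .$$
Finally, $r^U_T\le0$ because $h^U(T,0)\ge0$. These facts imply (a).

(b) Write $r=r^U$. Since $h^U(t,x)$ has the sign of $x-r_t$, condition (2) says exactly that
$$k\ge r,\quad\text{and } k \text{ is constant on every interval on which } k>r. \tag{4}$$

The function $k^U$ satisfies (4). Clearly $k^U\ge r$. If $k^U>r$ on $[t,u]$, then $\max_{[t,u]}r<k^U_t$. The identity $k^U_t=\max\big(\max_{[t,u]}r,\;k^U_u\big)$ then forces $k^U_t=k^U_u$.

Conversely, let $k$ satisfy (4). As $k$ is nonnegative and nonincreasing, $k\ge k^U$. Suppose that $k_t>k^U_t$ for some $t$. Both functions vanish at $T$, so there is a first time $u>t$ at which they agree. On $[t,u)$ we have $k>k^U\ge r$. Hence $k_t=k_u=k^U_u\le k^U_t$, a contradiction. ∎

## 5. Proof of the theorem

For $U\in\mathcal X$, define
$$
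g^U(t,y,z)=f\big(t,\;y+k^U_t,\;\mathbf P_{U_t+k^U_t},\;z\big).
$$
This is an ordinary driver. It is progressive, because $k^U_t$ and $\mathbf P_{U_t+k^U_t}$ are deterministic and continuous in $t$. It inherits from $f$ the Lipschitz bound in $y$ and the regularity, convexity or concavity in $z$. The growth and integrability conditions hold because, by (A2),
$$|g^U(t,0,z)-f(t,0,\delta_0,z)|\le\beta\big(2k^U_0+\sup_s\mathbf E|U_s|\big),$$
and the right side is a constant.

Let $(y^U,z^U)\in\mathcal C$ be the unique solution of (3) with driver $g^U$. Define $\Phi:\mathcal X\to\mathcal X$ by $\Phi(U)=y^U$.

**Step 1: solutions correspond to fixed points.** The class $\mathcal C$ is stable under adding a deterministic continuous function to the first component. If $\Phi(U)=U$, then
$$
(Y,Z,K)=\big(y^U+k^U,\;z^U,\;k^U_0-k^U\big) \tag{5}
$$
satisfies (1) by the definition of $g^U$. By Lemma 2, $K\in\mathcal A$ and (2) holds.

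Conversely, let $(Y,Z,K)$ be a solution, and put $U=Y-(K_T-K)\in\mathcal X$. Lemma 2(b) gives $K_T-K=k^U$. Equation (1) then says that $(U,Z)\in\mathcal C$ solves (3) with driver $g^U$. By Lemma 1, $(U,Z)=(y^U,z^U)$. So $U$ is a fixed point of $\Phi$, and the solution is given by (5).

**Step 2: $\Phi$ is a contraction.** Put $m=\beta(1+2\kappa)$ and $a=\beta+2m$. Equip $C([0,T];L^1)$ with the equivalent norm
$$\|U\|=\sup_{0\le t\le T}e^{at}\,\mathbf E|U_t| .$$
For $U,U'\in\mathcal X$, (A2) and Lemma 2(a) give
$$
|g^U-g^{U'}|(t,y,z)\le\beta\big(2|k^U_t-k^{U'}_t|+\mathbf E|U_t-U'_t|\big)\le m\sup_{t\le s\le T}\mathbf E|U_s-U'_s| . \tag{6}
$$
The right side is deterministic and at most $me^{-at}\|U-U'\|$. By Lemma 1, almost surely,
$$
e^{at}\,|y^U_t-y^{U'}_t|\le m\,\|U-U'\|\int_t^Te^{-(a-\beta)(s-t)}\,ds\le\tfrac12\|U-U'\| .
$$
Taking expectations gives $\|\Phi(U)-\Phi(U')\|\le\frac12\|U-U'\|$.

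By Banach's theorem, $\Phi$ has exactly one fixed point. By Step 1, (1)–(2) has exactly one solution. ∎

## 6. Two complements

Neither is needed for the proof.

### Convergence in $L^\infty$

The approximation error is bounded even when the solution is not.

**Corollary.** *Let $U$ be the fixed point of $\Phi$, and let $Y=U+k^U$. Starting from any $U^0\in\mathcal X$, put $U^n=\Phi(U^{n-1})$ and $Y^n=U^n+k^{U^n}$. In all three cases, for every $n\ge1$,*
$$
\sup_t|Y^n_t-Y_t|\le(1+\kappa)\,\frac{(me^{\beta T}T)^n}{n!}\,\sup_t\mathbf E|U^0_t-U_t|\qquad\text{a.s.}
$$

**Proof.** Let $\Delta_n(t)=\sup_{s\ge t}\mathbf E|U^n_s-U_s|$. By (6) and Lemma 1,
$$\sup_{s\ge t}|U^n_s-U_s|\le me^{\beta T}\int_t^T\Delta_{n-1}(s)\,ds\qquad\text{a.s.}$$
The right side therefore also bounds $\Delta_n(t)$. By induction it is at most $\Delta_0(0)\,(me^{\beta T}(T-t))^n/n!$. Now apply Lemma 2(a). ∎

### The definition of $\mathbb S$

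The notation list of [7] defines $\mathbb S$ through $e^{Y}$, whereas the proofs there use $e^{|Y|}$, as we do. The absolute value is needed for uniqueness, as the following example shows.

Take $d=1$, $\xi=0$, $f=-z^2/2$ and $\ell(t,y)=y+1$. Let
$$Y_t=-1+\int_0^tZ_s\,dB_s+\frac12\int_0^tZ_s^2\,ds,$$
where $Z_s=(T-s)^{-1/2}$ until $Y$ first hits $0$, and $Z_s=0$ afterwards. Up to a time change, $Y$ is a Brownian motion with drift $\frac12$, started at $-1$ and stopped at $0$. So $Y$ hits $0$ before time $T$, and $\int_0^TZ_s^2\,ds$ has all moments. Moreover $e^Y\le1$ and $\mathbf E Y_t\ge-1$. Thus both $(Y,Z,0)$ and $(0,0,0)$ would be solutions in the one-sided class.
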